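\documentclass[1p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newproof{pf}{Proof}

\begin{document}
\title{The list version of the 1--2--3 Conjecture holds with lists of size four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The List 1--2--3 Conjecture states that if each edge of a graph without isolated edges is given a list of three real numbers, then weights can be picked from the lists so that the ends of every edge have different weighted degrees. The best general result so far requires lists of size five. We prove that lists of size four suffice, even in the presence of arbitrary fixed vertex weights, and that the fourth element is needed on at most $3n/2$ edges, where $n$ is the order of the graph. We also confirm the conjecture for graphs with minimum degree at least $3n/4$ and for $d$-regular graphs with least eigenvalue at least $-d/3$, hence for almost all $d$-regular graphs with any fixed $d\geq 35$.
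\end{abstract}

\maketitle

\section{Introduction}

A simple graph of order at least two always has two vertices of the same degree, but such ties may be broken by weighting its edges. This idea underlies the irregularity strength of Chartrand et al.~\cite{Chartrand}, and also its local counterpart, in which only neighbours have to be told apart. Given a graph $G=(V,E)$ and a weighting $\omega:E\to\mathbb{R}$, the \emph{sum at} a vertex $v$ is $\sigma(v):=\sum_{u\in N(v)}\omega(uv)$, and $\omega$ is called \emph{vertex-colouring} if the two ends of each edge have different sums. An isolated edge clearly rules this out. The 1--2--3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT} predicted that for all other graphs the weights $1,2,3$ are enough.

The weights $1,\ldots,k$ were shown to suffice successively for $k=30$, $16$, $13$ and $5$, see~\cite{ADMRT,ADR,WangYu,KKP}. Przyby{\l}o~\cite{PrzybyloRegular} then proved that one may take $k=4$ for every $d$-regular graph with $d\geq 2$, and $k=3$ if $d\geq 10^8$. He later extended the second result to graphs whose minimum degree is at least a large constant times the logarithm of the maximum degree~\cite{PrzybyloMinDeg}. Finally Keusch obtained $k=4$ for all graphs without isolated edges~\cite{Keusch4}, and then settled the conjecture~\cite{Keusch3}. More recently, an arbitrary set of three real weights was proved to suffice for regular graphs by Deng~\cite{Deng}, and for bipartite graphs by Madarasi and Szeidemann~\cite{MadarasiSzeidemann}.

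In all these results every edge has the same set of admissible weights. Much less is known without this assumption, which was dropped by Bartnicki, Grytczuk and Niwczyk~\cite{BGN}.
\begin{conjecture}[List 1--2--3 Conjecture]\label{ListConj}
If every edge $e$ of a graph without isolated edges is assigned a list $L(e)$ of three real numbers, then there is a vertex-colouring weighting $\omega$ with $\omega(e)\in L(e)$ for each $e$.
\end{conjecture}
Suppose that in addition each vertex $v$ carries a fixed real weight $\gamma(v)$, and redefine
$$\sigma(v):=\gamma(v)+\sum_{u\in N(v)}\omega(uv).$$
A graph is \emph{$(1,k)$-choosable} if for every such $\gamma$ and all edge lists of size $k$ a vertex-colouring weighting can be chosen from the lists. Wong and Zhu~\cite{WongZhuTotal} proposed the following strengthening of Conjecture~\ref{ListConj}.
\begin{conjecture}\label{Conj13}
Every graph without isolated edges is $(1,3)$-choosable.
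\end{conjecture}
They also proved~\cite{WongZhu23} that edge lists of size three suffice if every vertex may choose its weight from a list of size two. For a decade no constant bound was known for either conjecture, until Cao~\cite{Cao} showed that graphs without isolated edges are $(1,17)$-choosable. Zhu~\cite{Zhu} reduced $17$ to $5$, and this has remained the best general result for both problems, cf.~\cite{Deng}. Conjecture~\ref{Conj13} is known to hold e.g.\ for graphs with maximum average degree less than $11/4$, see~\cite{LWZ}. For dense graphs of large order $n$, Lu and Zhu~\cite{LuZhu} proved $(1,4)$-choosability when $\delta\geq 0.999n$, and $(1,3)$-choosability when $\delta\geq 0.91n$ and the graph is Eulerian.

In this paper we bring the general bound within one of the conjectured value, and attain this value for a class containing most regular graphs of sufficiently large degree.

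\section{Main Results}

\begin{theorem}\label{Th14}
Every graph $G=(V,E)$ without isolated edges is $(1,4)$-choosable. Moreover, there is a set $E^*\subseteq E$ with $|E^*|\leq \frac32|V|$, depending only on $G$, such that for any vertex weights it suffices that the edges in $E^*$ have lists of size $4$ and all other edges have lists of size $3$.
\end{theorem}
This improves the theorem of Zhu~\cite{Zhu}. It also extends the four-weight theorem of Przyby{\l}o~\cite{PrzybyloRegular}, and that of Keusch~\cite{Keusch4}, from the set $\{1,2,3,4\}$ to arbitrary lists. In a $d$-regular graph, $E^*$ makes up at most a $3/d$ fraction of the edges. Our second result gives a condition under which no fourth element is needed at all.
\begin{theorem}\label{Th13}
Let $G=(V,E)$ be a graph such that for all disjoint $A,B\subseteq V$,
\begin{equation}\label{CutCondition}
3\,|E(A,B)|\leq \sum_{v\in A\cup B}d(v).
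\end{equation}
Then $G$ is $(1,3)$-choosable.
\end{theorem}
\begin{corollary}\label{Cor13}
The following graphs are $(1,3)$-choosable:
\begin{itemize}
\item[(a)] every graph of order $n$ with minimum degree at least $3n/4$;
\item[(b)] every $d$-regular graph whose least adjacency eigenvalue is at least $-d/3$;
\item[(c)] for any fixed $d\geq 35$, a uniformly random $d$-regular graph of order $n$, with probability tending to $1$ as $n\to\infty$ (with $dn$ even).
\end{itemize}
\end{corollary}
Part (a) contains both results on dense graphs from~\cite{LuZhu} quoted above.

Both proofs use the Combinatorial Nullstellensatz through the inner product introduced to this problem by Cao~\cite{Cao}. From~\cite{Cao,Zhu} we also take the idea of handling the edges at an independent set by means of squared linear forms obtained along paths, and from~\cite{Zhu} the use of a maximum independent set and its private neighbours. Rule $(3^\circ)$ in Subsection~\ref{SubsecInside} is adapted from the argument of Wong and Zhu~\cite{WongZhu23}. The saving in Theorem~\ref{Th14} has two sources. The first is identity~(\ref{TripleIdentity}), which lets us treat three edges at once without paying for a full square. The second is a forest outside the independent set whose edges can be devoted entirely to the paths mentioned above. Theorem~\ref{Th13} combines an observation from~\cite{LuZhu} with a known fact on power ideals of hyperplane arrangements.

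All graphs are finite and simple. For disjoint $A,B\subseteq V$ we write $G[A]$ for the subgraph induced by $A$, $E(A)$ for its edge set, $E(A,B)$ for the set of edges between $A$ and $B$, and $d_A(v)$ for the number of neighbours of $v$ in $A$. For $T\subseteq V$, a \emph{$T$-join} is a set of edges whose vertices of odd degree are exactly those in $T$. A connected graph has a $T$-join whenever $|T|$ is even. We say that a polynomial \emph{contains} a monomial if the corresponding coefficient is nonzero.

\section{Proof of Theorem~\ref{Th14}}

\subsection{Tools}

We rely on the following theorem of Alon~\cite{Alon}.
\begin{theorem}[\textbf{Combinatorial Nullstellensatz}]\label{CN}
Suppose that a polynomial $P\in\mathbb{R}[y_1,\ldots,y_m]$ contains a monomial $y_1^{k_1}\cdots y_m^{k_m}$ with $k_1+\cdots+k_m=\deg P$. If $L_1,\ldots,L_m\subseteq\mathbb{R}$ and $|L_i|>k_i$ for all $i$, then $P$ is nonzero at some point of $L_1\times\cdots\times L_m$.
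\end{theorem}

Given $G=(V,E)$, introduce a variable $x_v$ for each $v\in V$, and set
$$Q:=\prod_{uv\in E}(x_u-x_v),\qquad b_{uv}:=x_u+x_v\quad\text{for } uv\in E,$$
where the two ends of each edge are taken in an arbitrary fixed order. For real polynomials $f=\sum_\alpha f_\alpha x^\alpha$ and $g=\sum_\alpha g_\alpha x^\alpha$ let
$$\langle f,g\rangle:=\sum_\alpha \alpha!\,f_\alpha g_\alpha,\qquad\text{where } \alpha!:=\prod_{v\in V}\alpha_v!.$$
Equivalently, $\langle f,g\rangle$ is the value of $f(\partial)g$ at $0$, where $f(\partial)$ arises from $f$ by substituting $\partial/\partial x_v$ for each $x_v$. For $K:E\to\{0,1,2,\ldots\}$, let $W(K)$ be the linear span of the products $\prod_{e\in E}b_e^{k_e}$ with $0\leq k_e\leq K(e)$ for all $e$. Expanding a product gives at once:
\begin{observation}\label{ObsUse}
Let $F$ be a product of linear forms, each written as a linear combination of some of the forms $b_e$. If every edge $e$ is used in at most $K(e)$ of these combinations, then $F\in W(K)$.
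\end{observation}
The next lemma is a slight variant of the criterion from~\cite{Cao,Zhu}.
\begin{lemma}\label{Criterion}
Suppose that $\langle F,MQ\rangle\neq 0$ for some $F\in W(K)$ and some monomial $M$. Then for any vertex weights and any lists with $|L(e)|>K(e)$ for all $e\in E$, a vertex-colouring weighting of $G$ can be chosen from the lists.
\end{lemma}
\begin{pf}
By linearity we may assume that $F=\prod_e b_e^{k_e}$ with $k_e\leq K(e)$. Take a variable $y_e$ for each edge and let $s=(s_v)_{v\in V}$, where $s_v:=\sum_{u\in N(v)}y_{uv}$. By the chain rule, $\frac{\partial}{\partial y_e}\,g(s)=(b_e(\partial)g)(s)$ for every polynomial $g$. Hence the coefficient of $\prod_e y_e^{k_e}$ in $M(s)Q(s)$ equals $\langle F,MQ\rangle/\prod_e k_e!$, which is nonzero. So $Q(s)$ contains a monomial dividing $\prod_e y_e^{k_e}$. As $Q(s)$ is the homogeneous part of the highest degree of
$$P:=\prod_{uv\in E}\big(\gamma(u)+s_u-\gamma(v)-s_v\big),$$
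Theorem~\ref{CN} yields a choice of weights from the lists at which $P\neq0$.
\qed
\end{pf}

Finally, let $z_0,z_1,z_2$ be complex numbers of modulus $1$ and put
$$\Delta:=(z_0-z_1)(z_0-z_2)(z_1-z_2).$$
\begin{observation}\label{ObsTorus}
We have
\begin{align}
|z_0-z_1|^2&=-\frac{(z_0-z_1)^2}{z_0z_1},\label{PairIdentity}\\
|\Delta|^2&=\frac{\Delta\cdot(z_0-z_1)}{z_0z_1z_2}\left(\frac1{z_0}-\frac1{z_2}\right)-\frac{\Delta\cdot(z_0-z_2)}{z_0z_1z_2}\left(\frac1{z_0}-\frac1{z_1}\right).\label{TripleIdentity}
\end{align}
\end{observation}
\begin{pf}
Equality~(\ref{PairIdentity}) holds as $\overline{z_i}=1/z_i$. Applied three times, it gives $|\Delta|^2=-\Delta^2/(z_0z_1z_2)^2$. Then~(\ref{TripleIdentity}) follows from
$$(z_0-z_1)\left(\frac1{z_0}-\frac1{z_2}\right)-(z_0-z_2)\left(\frac1{z_0}-\frac1{z_1}\right)=-\frac{\Delta}{z_0z_1z_2}.$$
\qed
\end{pf}

\subsection{Independent set, cores and a forest}

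Let $G=(V,E)$ have no isolated edges. Among the independent sets of maximum size in $G$, let $I$ be one with the most vertices of degree $1$, and set $R:=V\smallsetminus I$. The edges in $E(I,R)$ will be called \emph{links}. A vertex $v\in R$ is \emph{private} if $d_I(v)=1$, and then $\pi(v)$ denotes its neighbour in $I$.

\begin{claim}\label{ClaimI}
\begin{itemize}
\item[(a)] Every vertex of $R$ has a neighbour in $I$.
\item[(b)] Distinct private vertices $u,v$ with $\pi(u)=\pi(v)$ are adjacent.
\item[(c)] Every private vertex has a neighbour in $R$.
\end{itemize}
\end{claim}
\begin{pf}
Part (a) follows from the maximality of $I$. If (b) failed, we could enlarge $I$ by replacing $\pi(u)$ with $u$ and $v$. If (c) failed for $v$, then $d(v)=1$, and so $d(\pi(v))\geq2$. Replacing $\pi(v)$ with $v$ would then contradict the choice of $I$.
\qed
\end{pf}

We would like to group all links in pairs. The forest in the next claim will join up the vertices at which a link is left over, and the set $Z_C$ will absorb a possible parity defect.

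\begin{claim}\label{ClaimCore}
For every component $C$ of $G[R]$ there are a set $Z_C\subseteq V(C)$ and a spanning forest $D_C$ of $C-Z_C$ such that:
\begin{itemize}
\item[(i)] a vertex $v$ of $C-Z_C$ has odd degree in $D_C$ if and only if $d_I(v)$ is odd;
\item[(ii)] any path in $D_C$ whose ends are adjacent in $G$ is a single edge;
\item[(iii)] $Z_C$ is empty, or it consists of three private vertices inducing a triangle, or it induces a star with a centre $q$ and $k\geq0$ leaves, where all the leaves are private and $d_I(q)+k$ is odd and at least $3$.
\end{itemize}
\end{claim}
\begin{pf}
We identify spanning forests with their edge sets. Note first that a join with the least number of edges for its set of odd vertices is a forest and satisfies (ii), since otherwise we could delete a cycle or replace a longer path with an edge. Let $T$ be the set of vertices $v$ of $C$ with $d_I(v)$ odd. If $|T|$ is even, we take $Z_C:=\emptyset$ and let $D_C$ be a smallest $T$-join in $C$.

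Suppose $|T|$ is odd. Choose $p\in T$ and a $(T\smallsetminus\{p\})$-join $D_0$ in $C$ so that $|D_0|$ is as small as possible and, subject to this, $d_I(p)$ is as large as possible. Then $D_0$ is a forest satisfying (ii). No edge of $D_0$ is incident with $p$. Otherwise $D_0$ would contain a path from $p$ to a leaf $p'\neq p$, where necessarily $p'\in T$, and deleting this path would leave a smaller $(T\smallsetminus\{p'\})$-join. Thus if $d_I(p)\geq3$, we may take $Z_C:=\{p\}$, a star without leaves, and $D_C:=D_0$.

We may therefore assume that $p$ is private. By Claim~\ref{ClaimI}(c) it has a neighbour $q$ in $C$. Let $S$ be the tree of $D_0$ containing $q$, possibly a single vertex, and set
$$Z_C:=V(S)\cup\{p\},\qquad D_C:=D_0\smallsetminus E(S).$$
Then (i) and (ii) hold. If $p'\neq q$ is a leaf of $S$, then replacing the path from $q$ to $p'$ in $D_0$ with the edge $pq$ gives a $(T\smallsetminus\{p'\})$-join. By the choice of $p$ and $D_0$, this path is a single edge and $p'$ is private. Hence $S$ and $pq$ form a star with centre $q$ and $k\geq1$ leaves, all private. The degree of $q$ in $D_0$ is $k-1$ and has the parity of $d_I(q)$. So $d_I(q)+k$ is odd, and it is at least $3$ as $d_I(q)\geq 1$.

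If this star is induced, we are done. Suppose then that two of its leaves $a,a'$ are adjacent, and let
$$D_1:=\big((D_0\cup\{pq\})\smallsetminus\{qa,qa'\}\big)\cup\{aa'\}.$$
We have $|D_1|=|D_0|$, and the set of odd vertices of $D_1$ is the symmetric difference of $T$ and $\{q\}$. If there were a third leaf $a''$, then $D_1\smallsetminus\{qa''\}$ would be a $(T\smallsetminus\{a''\})$-join smaller than $D_0$. Thus $k=2$, so $Z_C$ induces a triangle and $q\in T$. Now $D_1$ is a $(T\smallsetminus\{q\})$-join, and hence $q$ is private by the choice of $p$.
\qed
\end{pf}

The nonempty sets $Z_C$ will be called \emph{cores}, either \emph{triangular cores} or \emph{star cores} according to (iii). Let $Z$ be the union of all cores and $D$ the union of all the forests $D_C$. Note that no edge joins two different cores.

We shall apply Lemma~\ref{Criterion} to a product $F=\Phi\Psi$, in which $\Phi$ accounts for the links and $\Psi$ for the edges of $G[R]$.

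\subsection{The links}

A \emph{leg at} a vertex $v_0\in R$ is a path $v_0v_1\ldots v_k$ with $v_0,\ldots,v_{k-1}\in R$ and $v_k\in I$. It contains exactly one link, namely its last edge. Its \emph{label} is the linear form $z:=(-1)^kx_{v_k}$. Since
$$\sum_{i=0}^{k-1}(-1)^i\,b_{v_iv_{i+1}}=x_{v_0}-z,$$
we obtain the following.
\begin{observation}\label{ObsLegs}
The difference of the labels of two legs at the same vertex is a linear combination of the forms $b_e$ with $e$ on these legs.
\end{observation}
A \emph{pair} (respectively, a \emph{triple}) is a set of two (respectively, three) edge-disjoint legs at the same vertex whose labels are pairwise distinct. Here $x_j$ and $-x_j$ count as distinct labels.

\begin{claim}\label{ClaimFamily}
There is a family $\mathcal{F}$ of pairwise edge-disjoint pairs and triples such that:
\begin{itemize}
\item[(a)] the edges covered by $\mathcal{F}$ are exactly the edges of $D$, the edges inside star cores, and the links not incident with triangular cores;
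\item[(b)] there is one triple for each star core and there are no other triples; its legs are at the centre of the core, have at most two edges, lie in the core except for their ends in $I$, and at least one of them is a single link.
\end{itemize}
\end{claim}
\begin{pf}
Decompose the edges of $D$ into paths so that each vertex of odd degree in $D$ is an end of exactly one path, and no other vertex is an end. (Repeatedly remove a path between two leaves.) For each such path, with ends $u$ and $u'$, choose links $uj$ and $u'j'$, with $j\neq j'$ if possible. The link $uj$ and the path extended by $u'j'$ are two legs at $u$. If $j\neq j'$, their labels are distinct. Otherwise $u$ and $u'$ are private and $\pi(u)=\pi(u')$, so the path is a single edge by Claims~\ref{ClaimI}(b) and~\ref{ClaimCore}(ii), and the labels are $-x_j$ and $x_j$. In either case we obtain a pair. By Claim~\ref{ClaimCore}(i), each vertex of $R\smallsetminus Z$ is now left with an even number of unused links. We split these into pairs arbitrarily.

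Next consider a star core with centre $q$. Each link $qj$ is a leg at $q$ with label $-x_j$, and each leaf $a$ gives the leg $qa\pi(a)$ with label $x_{\pi(a)}$. The leaves are pairwise nonadjacent, so all these labels are distinct by Claim~\ref{ClaimI}(b). The number of these legs is odd and at least $3$. We form a triple from any three of them that include a link at $q$, and split the rest into pairs.
\qed
\end{pf}

Denote the labels of a pair by $z_0,z_1$. Number the legs of each triple $0,1,2$ so that leg $0$ is a single link, denote their labels by $z_0,z_1,z_2$, and define $\Delta$ as in Observation~\ref{ObsTorus}. Set
$$\Phi:=\prod_{\text{pairs}}(z_0-z_1)^2\cdot\prod_{\text{triples}}\big(\Delta\cdot(z_0-z_1)\big)\cdot\prod_{v}x_{\pi(v)},$$
where the last product runs over the vertices of all triangular cores. This is a homogeneous polynomial in the variables $x_j$, $j\in I$. It depends on which leg of each triple is numbered $1$ and which is numbered $2$.

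\begin{claim}\label{ClaimPhi}
The numbers $1$ and $2$ can be assigned in the triples so that $\Phi$ contains a monomial of the form $M\prod_{j\in I}x_j^{d(j)}$, where $M$ is a monomial in the variables $x_j$, $j\in I$.
\end{claim}
\begin{pf}
Start with any numbering. On the torus $\{(x_j)_{j\in I}\in\mathbb{C}^I:|x_j|=1 \text{ for all } j\}$ consider the function
$$w:=\prod_{\text{pairs}}|z_0-z_1|^2\cdot\prod_{\text{triples}}|\Delta|^2.$$
The labels within each member of $\mathcal{F}$ are distinct, so $w$ is the squared modulus of a nonzero polynomial. Its mean value on the torus is therefore positive. This mean value is the constant term of the Laurent polynomial obtained from $w$ by means of~(\ref{PairIdentity}) and~(\ref{TripleIdentity}).

Write the right-hand side of~(\ref{TripleIdentity}) as a sum of four terms of the form
$$\pm\frac{\Delta\cdot(z_0-z_i)}{z_0z_1z_2\cdot z_k},\qquad i\in\{1,2\},\ k\in\{0,1,2\},$$
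and multiply out. At least one of the resulting products has a nonzero constant term. Fix such a product. In every triple for which it has $i=2$, interchange the numbers $1$ and $2$; this changes only the sign of $\Delta$. The product then equals
$$\pm\frac{\prod_{\text{pairs}}(z_0-z_1)^2\cdot\prod_{\text{triples}}\big(\Delta\cdot(z_0-z_1)\big)}{M\cdot\prod z},$$
where $\prod z$ is the product of the labels of all legs in $\mathcal{F}$, and $M$ is the monomial formed by the additional factors $z_k$. Multiply the numerator and the denominator by $\prod_v x_{\pi(v)}$, taken over the vertices of triangular cores. The numerator becomes $\Phi$. By Claim~\ref{ClaimFamily}(a), every link now contributes the variable of its end in $I$ to the denominator exactly once, so the denominator becomes $\pm M\prod_{j\in I}x_j^{d(j)}$. The claim follows.
\qed
\end{pf}

Fix such a numbering and such $M$. If $u_1u_2u_3$ is a triangular core, then
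$$x_{\pi(u_1)}=b_{u_1\pi(u_1)}-\tfrac12\left(b_{u_1u_2}+b_{u_1u_3}-b_{u_2u_3}\right),$$
and similarly for $u_2$ and $u_3$. Moreover, in $\Delta\cdot(z_0-z_1)=(z_0-z_1)^2(z_0-z_2)(z_1-z_2)$ each of the legs $0$ and $1$ is involved in three factors, and leg $2$ in two. Hence by Observations~\ref{ObsUse} and~\ref{ObsLegs}, $\Phi\in W(K_1)$, where
\begin{equation}\label{K1}
K_1(e):=\begin{cases}
3,&\text{if $e$ lies on leg $0$ or $1$ of a triple, or inside a triangular core};\\
2,&\text{if $e$ lies on leg $2$ of a triple, or on a leg of a pair};\\
1,&\text{if $e$ is a link incident with a triangular core};\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{The edges inside $R$}\label{SubsecInside}

We order $V$ linearly so that $I$ comes first, then $Z$, and then $R\smallsetminus Z$, subject to two requirements.
\begin{itemize}
\item In each star core, the leaf lying on leg $1$ of its triple (if there is one) comes after the centre, and all other leaves come before the centre.
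\item Each vertex of $R\smallsetminus Z$ has at most one later neighbour in $D$. To achieve this, root every tree of $D$ and list children before their parents.
\end{itemize}
The \emph{top} of a nonzero linear form is the last vertex whose variable occurs in it. With every edge $e\in E(R)$ we now associate a linear form $\ell_e$ so that
\begin{equation}\label{Top}
\text{the top of $\ell_e$ is the earlier end of $e$.}
\end{equation}
\begin{itemize}
\item[$(1^\circ)$] If $e$ lies inside a triangular core and $u$ is its earlier end, let $\ell_e:=b_{u\pi(u)}$.
\item[$(2^\circ)$] Suppose $e=qa$, where $q$ is the centre and $a$ is a leaf of a star core. If $a$ precedes $q$, let $\ell_e:=b_{a\pi(a)}$. Otherwise let $\ell_e:=b_f$, where $f$ is the first edge of leg $2$ of the triple at $q$. Note that $f$ joins $q$ to a vertex of $I$ or to a leaf preceding $q$.
\item[$(3^\circ)$] For each $v\in R\smallsetminus Z$ choose a neighbour $v_0\in I$. Let $v_1,\ldots,v_r$, $r\geq0$, be the earlier neighbours of $v$ in $R$ that are joined to $v$ by edges outside $D$, listed in increasing order. Set
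$$\ell_{v_iv}:=b_{vv_i}-b_{vv_{i-1}}=x_{v_i}-x_{v_{i-1}}\qquad\text{for } i=1,\ldots,r.$$
If $v$ has a later neighbour $v'$ in $D$, set also $\ell_{vv'}:=b_{vv_r}=x_v+x_{v_r}$.
\end{itemize}
An edge of $G[R]$ that does not lie inside a core has its later end in $R\smallsetminus Z$, and the edges of $D$ have both ends there. Hence these rules define $\ell_e$ exactly once for each $e\in E(R)$, and~(\ref{Top}) holds in every case. Let
$$\Psi:=\prod_{e\in E(R)}\ell_e.$$
Denote by $K_2(e)$ the number of the expressions in $(1^\circ)$ -- $(3^\circ)$ that use $b_e$, and set $K:=K_1+K_2$. By Observation~\ref{ObsUse}, $\Phi\Psi\in W(K)$.

\subsection{Final calculations}

\begin{claim}\label{ClaimLoad}
We have $K(e)\leq3$ for every $e\in E$, and the set $E^*:=\{e\in E:K(e)=3\}$ has at most $\frac32|V|$ elements.
\end{claim}
\begin{pf}
We compare~(\ref{K1}) with $(1^\circ)$ -- $(3^\circ)$.

Consider first a triangular core. Its three edges have $K_1=3$ and $K_2=0$. Its three links have $K_1=1$, and $K_2=2,1,0$, respectively. This gives four edges of $E^*$.

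Next consider a star core with $k$ leaves, together with its links. The edges on legs $0$ and $1$ of its triple have $K_1=3$ and are not used in $\Psi$. All the other edges have $K_1=2$. Among these, only the links at the leaves and the first edge of leg $2$ may be used in $\Psi$, each at most once. So $K\leq3$, with equality possible only for the $k$ links at the leaves and the first edges of the three legs of the triple. This gives at most $k+3$ edges of $E^*$.

Each link at a vertex $v\in R\smallsetminus Z$ has $K_1=2$. Only one of these links, $vv_0$, may be used in $\Psi$, and at most once. The edges of $D$ have $K_1=2$ and $K_2=0$. Every remaining edge is of the form $vv_i$ with $i\geq1$ for a unique $v$ in $(3^\circ)$, and has $K_1=0$ and $K_2\leq2$.

Thus $K\leq3$. Moreover, each vertex of $R\smallsetminus Z$ contributes at most one edge to $E^*$, and each core $Z_C$ at most $|Z_C|+2$ edges. If there are $c$ cores, then $|E^*|\leq|R|+2c$. Taking one vertex from each core we obtain an independent subset of $R$, so $c\leq\min\{|I|,|R|\}\leq|V|/2$. Hence $|E^*|\leq|R|+|I|+c\leq\frac32|V|$.
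\qed
\end{pf}

\begin{claim}\label{ClaimNonzero}
$\langle\Phi\Psi,MQ\rangle\neq0$.
\end{claim}
\begin{pf}
Let $x^\alpha:=M\prod_{j\in I}x_j^{d(j)}$. By Claim~\ref{ClaimPhi}, $\langle\Phi,x^\alpha\rangle\neq0$, and $\Phi$ is homogeneous of degree $m:=\deg x^\alpha$. By the \emph{$I$-degree} of a monomial we mean its total degree in the variables $x_j$, $j\in I$.

Every monomial of $\Phi\Psi$ has $I$-degree at least $m$. The part of $I$-degree exactly $m$ is $\Phi\Psi_0$, where $\Psi_0$ is obtained from $\Psi$ by setting $x_j=0$ for all $j\in I$. On the other hand, since $I$ is independent, every monomial of $MQ$ has $I$-degree at most $m$. The part of $I$-degree exactly $m$ is $\pm x^\alpha Q_R$, where $Q_R:=\prod_{uv\in E(R)}(x_u-x_v)$. Consequently,
$$\langle\Phi\Psi,MQ\rangle=\pm\langle\Phi,x^\alpha\rangle\cdot\langle\Psi_0,Q_R\rangle.$$

Define the \emph{rank} of $x_v$ as the position of $v$ in our ordering, and the rank of a monomial as the sum of the ranks of its variables, counted with multiplicities. Let $x^\beta$ be the product, over all $e\in E(R)$, of the variable of the earlier end of $e$. Then $x^\beta$ is the unique monomial of the least rank contained in $Q_R$. By~(\ref{Top}), it is also the unique monomial of the greatest rank contained in $\Psi_0$. It is therefore the only monomial contained in both polynomials, and so $\langle\Psi_0,Q_R\rangle\neq0$.
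\qed
\end{pf}

The function $K$ was constructed from $G$ alone. Theorem~\ref{Th14} thus follows from Lemma~\ref{Criterion}, applied to $F=\Phi\Psi$, and Claims~\ref{ClaimLoad} and~\ref{ClaimNonzero}.
\qed

\section{Proof of Theorem~\ref{Th13}}

\subsection{Tools}

As noted by Lu and Zhu~\cite{LuZhu}, since $\langle Q,Q\rangle>0$, it is enough to show that $Q$ itself belongs to $W(K)$ for $K\equiv2$. They did so for certain graphs by exhibiting suitable systems of paths. We use instead a description of such spaces known from the theory of power ideals and zonotopal algebra, see~\cite{PSS,ArdilaPostnikov,HoltzRon}, and include its short proof for completeness.

For a polynomial $f$ on a finite-dimensional real vector space $X$ and $h\in X$, let $\deg_hf$ be the degree in $t$ of the polynomial $f(x+th)$ in $x$ and $t$. Note that $\deg_h(fg)=\deg_hf+\deg_hg$. For a nonzero linear form $\beta$, the value of $\deg_h\beta$ is $1$ if $\beta(h)\neq0$, and $0$ otherwise.

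\begin{lemma}\label{Zonotopal}
Let $\beta_1,\ldots,\beta_N$ be linear forms on $X$, not necessarily distinct, and let $f$ be a polynomial on $X$ such that
$$\deg_hf\leq\big|\{i:\beta_i(h)\neq0\}\big|\qquad\text{for every } h\in X.$$
Then $f$ is a linear combination of the products $\prod_{i\in S}\beta_i$, $S\subseteq\{1,\ldots,N\}$.
\end{lemma}
\begin{pf}
We use induction on $N$, for all spaces $X$ at once. If $N=0$, then $f$ is constant. Let $N\geq1$. We may assume that $\beta_N\neq0$, as otherwise it can be discarded. The restrictions of $f$ and $\beta_1,\ldots,\beta_{N-1}$ to the kernel $H$ of $\beta_N$ satisfy the assumption of the lemma. So $f$ agrees on $H$ with a linear combination $g$ of products of $\beta_1,\ldots,\beta_{N-1}$ without repeated indices, and hence $f-g=\beta_Nf'$ for a polynomial $f'$. Both $f$ and $g$ obey the assumed degree bound, so for every $h\in X$,
$$\deg_hf'=\deg_h(f-g)-\deg_h\beta_N\leq\big|\{i<N:\beta_i(h)\neq0\}\big|.$$
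It remains to apply the induction hypothesis to $f'$.
\qed
\end{pf}

\subsection{Final calculations}

Let $G=(V,E)$ satisfy~(\ref{CutCondition}). We apply Lemma~\ref{Zonotopal} with $X=\mathbb{R}^V$, $f=Q$ and two copies of each form $b_e$. Its conclusion is that $Q\in W(K)$ for $K\equiv2$, and then Theorem~\ref{Th13} follows from Lemma~\ref{Criterion} with $F=Q$ and $M=1$. We thus need to verify that for every $h\in\mathbb{R}^V$,
$$\big|\{uv\in E:h_u\neq h_v\}\big|\leq2\,\big|\{uv\in E:h_u+h_v\neq0\}\big|.$$
Equivalently, we need $\sum_{e\in E}\mu_h(e)\geq0$, where
$$\mu_h(uv):=\begin{cases}
0,&\text{if } h_u=h_v=0;\\
2,&\text{if } h_u=h_v\neq0;\\
-1,&\text{if } h_u=-h_v\neq0;\\
1,&\text{if } |h_u|\neq|h_v|.
\end{cases}$$

Suppose first that $h$ equals $1$ on a set $A$, $-1$ on a set $B$, and $0$ on the set $O$ of the remaining vertices. Then by~(\ref{CutCondition}),
\begin{align*}
\sum_{e\in E}\mu_h(e)&=2|E(A)|+2|E(B)|+|E(A\cup B,O)|-|E(A,B)|\\
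&=\sum_{v\in A\cup B}d(v)-3|E(A,B)|\ \geq\ 0.
\end{align*}
For an arbitrary $h$, choose a sign $\varepsilon_a\in\{-1,1\}$ uniformly and independently for each positive number $a$ occurring among the values $|h_v|$. Put $h'_v:=\varepsilon_{|h_v|}\,\mathrm{sgn}(h_v)$ if $h_v\neq0$, and $h'_v:=0$ otherwise. If $|h_u|$ and $|h_v|$ are positive and distinct, then $\mu_h(uv)=1$, while $\mu_{h'}(uv)$ equals $2$ or $-1$ with equal probabilities, and so has expectation $1/2$. For all other edges $\mu_{h'}(uv)=\mu_h(uv)$. Hence, by the previous case,
$$\sum_{e\in E}\mu_h(e)\geq\mathbf{E}\Big(\sum_{e\in E}\mu_{h'}(e)\Big)\geq0.$$
This proves Theorem~\ref{Th13}.
\qed

\subsection{Proof of Corollary~\ref{Cor13}}

Let $A,B\subseteq V$ be disjoint and $s:=|A|+|B|$. In case (a),
$$3|E(A,B)|\leq\frac{3s^2}{4}\leq\frac{3n}{4}\,s\leq\sum_{v\in A\cup B}d(v).$$
In case (b), evaluating the quadratic form of the adjacency matrix at the vector equal to $1$ on $A$, $-1$ on $B$ and $0$ elsewhere, we obtain
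$$2|E(A)|+2|E(B)|-2|E(A,B)|\geq-\frac{ds}{3}.$$
By counting degrees, $2|E(A)|+2|E(B)|+2|E(A,B)|\leq ds$. Subtracting gives $4|E(A,B)|\leq4ds/3$, which is~(\ref{CutCondition}).

Finally, Friedman's theorem~\cite{Friedman}, see also~\cite{Bordenave}, states that for fixed $d\geq3$ and $\varepsilon>0$, with probability tending to $1$, all eigenvalues of a uniformly random $d$-regular graph other than the largest one have absolute value at most $2\sqrt{d-1}+\varepsilon$. As $2\sqrt{d-1}<d/3$ for $d\geq35$, (c) follows from (b).
\qed

\section{Concluding Remarks}

Condition~(\ref{CutCondition}) is preserved under edge-disjoint unions, and it holds for every complete graph of order at least $3$ (directly for $K_3$, and as in Corollary~\ref{Cor13}(a) for larger orders). Thus any graph whose edges can be decomposed into such cliques is $(1,3)$-choosable. This is the list version of a theorem of Zhong~\cite{Zhong}, obtained in~\cite{LuZhu} for cliques of odd order.

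Conjectures~\ref{ListConj} and~\ref{Conj13} are not settled by our results, not even for regular graphs, and Theorem~\ref{Th14} does not imply the three-weight theorem of Keusch~\cite{Keusch3}. Our proof needs a fourth list element for two purposes: on one link at each vertex of $R\smallsetminus Z$, in order to start the chain of forms in $(3^\circ)$, and on the edges at the cores. Theorem~\ref{Th13} avoids both, but~(\ref{CutCondition}) fails for every bipartite graph with an edge. Bipartite graphs, and in particular regular ones of odd degree, seem therefore a natural next case to study.

\end{document}
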